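\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}

\title{The Error of the Coherent Potential Approximation\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
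We study the Anderson model on $\Z^d$ with hopping amplitude $(2d)^{-1/2}$ and an i.i.d.\ potential with law $\nu$.
The coherent potential approximation replaces its density of states $\varrho_d$ by the free convolution $\mu_d\boxplus\nu$, where $\mu_d$ is the density of states of the lattice.
Formal expansions going back to the 1970s predict an error of the order of the inverse coordination number.
We prove this prediction for every law $\nu$ whose support has at least three points:
\[
 \bigl|\varrho_d((-\infty,E])-(\mu_d\boxplus\nu)((-\infty,E])\bigr|\le \frac Cd ,
\]
locally uniformly in $E$ outside a closed null set, which is empty for uniform and Gaussian potentials.
The strength of the disorder is arbitrary, and no moments or density are required.
For uniform potentials the order $1/d$ is attained on every energy interval.
For two-point laws we obtain a weaker rate.
The proof uses a bound on the first $cd$ terms of the multiple scattering series, the two-constants theorem, and Pleijel's inequality.
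\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Let $\nu$ be a probability measure on $\R$ that is not a point mass, and let $(V_x)_{x\in\Z^d}$ be independent with law $\nu$. The Anderson model is the self-adjoint operator
\[
 H:=A+V,\qquad (A\psi)(x):=\frac1{\sqrt{2d}}\sum_{|y-x|_1=1}\psi(y),\qquad (V\psi)(x):=V_x\psi(x)
\]
on $\ell^2(\Z^d)$. Put
\[
 \varrho_d:=\E\langle\delta_0,\ind_{(\cdot)}(H)\delta_0\rangle,\qquad
 \mu_d:=\langle\delta_0,\ind_{(\cdot)}(A)\delta_0\rangle,\qquad
 \sigma_d:=\mu_d\boxplus\nu,
\]
where $\boxplus$ is the free additive convolution. The measure $\varrho_d$ is the density of states. The measure $\mu_d$ has mean zero and variance one, and it converges to the standard Gaussian law $\mu_\infty$ as $d\to\infty$. We set $\sigma_\infty:=\mu_\infty\boxplus\nu$.

For a probability measure $m$ and $z$ in the upper half-plane $\Cp$, write
\[
 F_m(E):=m((-\infty,E]),\qquad G_m(z):=\int_\R\frac{m(dx)}{z-x},\qquad h_m(z):=\frac1{G_m(z)}-z.
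\]
The measure $\sigma_d$ is computed from the equations
\begin{equation}\label{eq:system}
 \omega_1=z+h_\nu(\omega_2),\qquad \omega_2=z+h_{\mu_d}(\omega_1),\qquad \omega_1,\omega_2\in\Cp.
\end{equation}
We call $E\in\R$ \emph{regular} if \eqref{eq:system} has a solution for $d=\infty$ and $z=E$, and we denote the set of regular energies by $\Reg$. By Lemma~\ref{lem:regular}, $\Reg$ is open and has full Lebesgue measure. It equals $\R$ if $\nu$ is uniform on an interval or has a positive continuous density. It omits at most $k-1$ points if $\nu$ consists of $k$ atoms.

The equations \eqref{eq:system} are those of the coherent potential approximation (CPA) of Soven \cite{Soven} and Taylor \cite{Taylor}, with self-energy $z-\omega_1$. This is the standard mean-field theory of disordered solids; see \cite{EKL}. Its identification with free convolution is due to Neu--Speicher \cite{NS}. Schwartz--Siggia \cite{SS} argued from diagrams that the corrections to the CPA are of the order of the inverse coordination number, and Vlaming--Vollhardt \cite{VV} derived it as the limit $d\to\infty$. These arguments treat a perturbation series term by term. They do not bound the error at real energies, where no convergence of the series is known.

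Rigorous derivations concern modified models, such as those with infinitely many orbitals per site or with random hopping \cite{Wegner,KP,NS}. For the Anderson model, Chen et al.\ \cite{Chen} located the first discrepancy with free convolution in the eighth moment. Quantitative results are available when the randomness is a small perturbation: at weak disorder in a fixed dimension \cite{BDH,FV}, and for sparse random modifications of a graph \cite{KnP}. To our knowledge, no rate for $F_{\varrho_d}-F_{\sigma_d}$ has been proved for a fixed non-Cauchy law $\nu$. (For Cauchy laws the CPA is exact.)

Our main result confirms the predicted rate.

\begin{theorem}[Main theorem]\label{thm:main}
Assume that the support of $\nu$ has at least three points, and let $I\subset\Reg$ be compact. There are constants $C,c>0$, depending only on $\nu$ and $I$, such that for every $d\ge1$,
\begin{equation}\label{eq:main}
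 \sup_{E\in I}|F_{\varrho_d}(E)-F_{\sigma_d}(E)|\le\frac Cd,
\end{equation}
and
\begin{equation}\label{eq:local}
 |G_{\varrho_d}(E+i\eta)-G_{\sigma_d}(E+i\eta)|\le C\Bigl(\frac1d+e^{-cd\eta}\Bigr),\qquad E\in I,\quad \eta\ge\frac1d.
\end{equation}
The bound \eqref{eq:main} also holds with $\sigma_\infty$ in place of $\sigma_d$.
\end{theorem}

The rate in \eqref{eq:main} cannot be improved. The next theorem applies, in particular, to the uniform law on an interval of any length.

\begin{theorem}\label{thm:lower}
Assume in addition that $\nu$ has compact support and that $\Reg=\R$. Then, for every compact interval $J$ of positive length,
\[
 \liminf_{d\to\infty}\ d\,\sup_{E\in J}|F_{\varrho_d}(E)-F_{\sigma_d}(E)|>0.
\]
\end{theorem}

These results have two limitations. We do not prove that $C$ stays bounded as $I$ grows. Also, we do not reach the rate $1/d$ for binary alloys, for which we prove only the following.

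\begin{theorem}\label{thm:binary}
Let $\nu$ consist of two atoms, and let $I\subset\Reg$ be compact. Then
$\sup_{I}|F_{\varrho_d}-F_{\sigma_d}|\le C(d^{-1}\log d)^{1/5}$ for all $d\ge2$.
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:Cauchy} contain the estimates for Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main} together with Theorem~\ref{thm:binary}. Section~\ref{sec:lower} is devoted to Theorem~\ref{thm:lower}.

The argument runs as follows. Let $B$ be the off-diagonal part of the CPA Green function, and let $T$ be the diagonal matrix of single-site scattering amplitudes. Formally,
\[
 G_{\varrho_d}-G_{\sigma_d}=-\frac{d}{dz}\sum_{k\ge1}\frac{a_k}{k},\qquad a_k:=\E\langle\delta_0,(BT)^k\delta_0\rangle .
\]
We show that
\[
 |a_k|\le\frac{Ck^2}{d}e^{-ck}\qquad(k\le cd),
\]
even for $z$ in a fixed complex neighborhood of a regular energy. No diagrams are counted. Instead, we let $BT$ act on Mookerjee's augmented space \cite{Mookerjee}, which records the sites at which the particle has scattered. As long as there are at most $cd$ such sites, a jump from one of them to another has small operator norm. A similarity transformation of the single-site space then turns the inequality $|\E T^2|<\E|T|^2$ into exponential decay.

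We have no estimate for the remaining terms of the series near the real axis, and none is needed. The error of the truncated series is exponentially small for $\im z\ge1$, and it takes values in a half-plane. The two-constants theorem therefore bounds it by $Ce^{-cd\im z}$. We integrate this bound along vertical lines before smoothing, as in Bai's method \cite{Bai} and in the free Berry--Esseen estimate of \cite{MS}. In this way no logarithm is lost.

Throughout, $C$ and $c$ denote positive constants that do not depend on $d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subordination and regular energies}

If $m$ is not a point mass, then $h_m$ maps $\Cp$ into $\Cp$. If $m$ has mean $\bar m$ and finite variance, then
\begin{equation}\label{eq:h}
 |h_m(w)+\bar m|\le\frac{\operatorname{Var}(m)}{\im w}.
\end{equation}
We use the subordination theorem in the form given by Belinschi--Bercovici \cite{BB}. For $1\le d\le\infty$ and $z\in\Cp$, the system \eqref{eq:system} has a unique solution. This solution is analytic in $z$, and $G_{\sigma_d}(z)$ is equal to
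\begin{equation}\label{eq:g}
 g:=G_{\mu_d}(\omega_1)=G_\nu(\omega_2)=\frac1{\omega_1+\omega_2-z}.
\end{equation}
The last two equalities follow from \eqref{eq:system} alone.

The Gaussian Cauchy transform extends continuously to $\overline{\Cp}$. There it has negative imaginary part and equals $w^{-1}+O(|w|^{-3})$ at infinity. Hence $h_{\mu_\infty}$ is continuous on $\overline{\Cp}$, takes values in $\Cp$, and vanishes at infinity.

\begin{lemma}[Regular energies]\label{lem:regular}
\textup{(a)} Each $z_0\in\Cp\cup\Reg$ is the center of a disk with the following property. For all large $d\le\infty$, the functions $\omega_1,\omega_2$ extend analytically to the disk, solve \eqref{eq:system} there, and take values in a fixed compact subset of $\Cp$. They converge uniformly on the disk as $d\to\infty$.

\textup{(b)} If $E\notin\Reg$, then $G_{\sigma_\infty}(E+i\eta)\to0$ as $\eta\downarrow0$, and $G_\nu(\zeta)\to0$ along some sequence $\zeta\to E$ in $\Cp$.
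\end{lemma}

\begin{proof}
(a) Put $\varphi_d(z,w):=z+h_{\mu_d}(z+h_\nu(w))$. The map $\varphi_\infty(z_0,\cdot)$ is a bounded self-map of $\Cp$ with a fixed point. By the Schwarz lemma, its derivative at that point has modulus less than one. Thus, for $z$ near $z_0$, the map $\varphi_\infty(z,\cdot)$ is a strict contraction of a small closed disk into its interior. Since $h_{\mu_d}\to h_{\mu_\infty}$ locally uniformly, the same is true of $\varphi_d(z,\cdot)$ for large $d$. The fixed points are analytic in $z$ and converge uniformly. By uniqueness, they agree with $\omega_2$ when $z\in\Cp$.

(b) Take $d=\infty$. Suppose that $\omega_1(E+i\eta)$ has a finite limit point $w$ as $\eta\downarrow0$. Along the same sequence, $\omega_2$ tends to $w':=E+h_{\mu_\infty}(w)\in\Cp$. Then $w=E+h_\nu(w')\in\Cp$, so $E$ is regular. Hence, for $E\notin\Reg$, we have $\omega_1\to\infty$. It follows that $\omega_2\to E$ and that $g=G_\nu(\omega_2)\to0$.
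\end{proof}

Part (a) shows that $\Reg$ is open. The boundary values of a Cauchy transform vanish only on a null set, so (b) shows that $\Reg$ has full measure. The examples in the introduction also follow from (b).

\subsection{A smoothing inequality}

For a probability measure $m$, let $\Theta_m(z):=\int\arg(z-x)\,m(dx)$, with the argument in $(0,\pi)$. Then
\begin{equation}\label{eq:Theta}
 \partial_\eta\Theta_m(E+i\eta)=\re G_m(E+i\eta),\qquad \lim_{\eta\to\infty}\Theta_m(E+i\eta)=\frac\pi2 .
\end{equation}
The following is a form of Pleijel's inequality \cite{Pleijel}.

\begin{lemma}[Smoothing]\label{lem:pleijel}
For $z=E+i\eta\in\Cp$,
\[
 \bigl|F_m(E)-1+\pi^{-1}\Theta_m(z)\bigr|\le\eta\,|G_m(z)|.
\]
\end{lemma}

\begin{proof}
Let $\phi:=\arctan(\eta/|E-x|)\in(0,\pi/2]$. With the upper sign for $x\le E$ and the lower sign for $x>E$,
\[
 \ind_{x\le E}-1+\frac{\arg(z-x)}\pi=\pm\frac\phi\pi,\qquad
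 \frac{\eta}{z-x}=\pm\sin\phi\cos\phi-i\sin^2\phi .
\]
Since $0\le\phi-\sin\phi\cos\phi\le\frac\pi2\sin^2\phi$, integration in $x$ gives the bound
$\frac\eta\pi|\re G_m(z)|+\frac\eta2|\im G_m(z)|$.
\end{proof}

\section{A quantitative estimate for multiple scattering}\label{sec:scattering}

We first show that the lattice resolvent is nearly diagonal on every set with much fewer than $d$ points.

\begin{lemma}[Resolvent on small sets]\label{lem:small}
Let $\omega\in\Cp$ and $v:=\im\omega$. Put $M:=(\omega-A)^{-1}$, $g:=G_{\mu_d}(\omega)$, $B:=M-g$, and $b:=\|B\delta_0\|$. Then
\begin{equation}\label{eq:B-basic}
 \|B\|\le\min\{2v^{-1},\,2\sqrt{2d}\,v^{-2}\},\qquad b\le\min\{v^{-1},v^{-2}\},
\end{equation}
and the convolution kernel of $M$ is summable and satisfies
\begin{equation}\label{eq:pointwise}
 |M(y)|\le j!\,(2d)^{-j/2}v^{-j-1}\qquad(|y|_1\ge j).
\end{equation}
If $\Lambda\subset\Z^d$ and $|\Lambda|\le k\le d$, then, with $\lambda:=2(v^{-2}+v^{-3})$,
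\begin{equation}\label{eq:small}
 \|\ind_\Lambda B\ind_\Lambda\|\le\lambda\sqrt{k/d},\qquad
 \|B\ind_\Lambda\|^2=\|\ind_\Lambda B\|^2\le b^2+3\lambda v^{-1}\sqrt{k/d}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:B-basic} follow from the spectral theorem, since $\|A\|=\sqrt{2d}$ and $\mu_d$ has variance one. The kernel is summable because its symbol is analytic on the torus.

The kernel of $e^{-isA}$ has modulus $\prod_l|J_{|y_l|}(2a)|$, where $a:=s/\sqrt{2d}$ and $J_n$ is the Bessel function. Since $|J_n(2a)|\le\min\{1,a^n\}$, this modulus is at most $a^j$ for $|y|_1\ge j$. The formula $M=-i\int_0^\infty e^{is(\omega-A)}ds$ now gives \eqref{eq:pointwise}.

Let $N$ be the adjacency matrix of the graph induced on $\Lambda$. Two distinct lattice points have at most two common neighbors. Thus, the row sums of $N^2$ are at most $3k$, and $\|N\|\le\sqrt{3k}$. By symmetry, $\ind_\Lambda B\ind_\Lambda$ is the sum of $M(e_1)N$ and a matrix whose entries are at most $d^{-1}v^{-3}$ in modulus. Its norm is therefore at most $\sqrt{3k/(2d)}\,v^{-2}+(k/d)v^{-3}$. This proves the first bound in \eqref{eq:small}.

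Finally, $M^*M=(M^*-M)/(2iv)$. Comparing diagonal and off-diagonal parts, we get
\[
 BB^*=B^*B=b^2+\frac{B^*-B}{2iv}-\bar gB-gB^*.
\]
Since $|g|\le v^{-1}$, the second bound follows from the first.
\end{proof}

Let $\mathcal F:=L^2(\R^{\Z^d},\nu^{\otimes\Z^d})$, and let $\mathcal H:=\ell^2(\Z^d;\mathcal F)$ be the augmented space. A convolution operator $\sB$ on $\ell^2(\Z^d)$ defines an operator $\bB$ on $\mathcal H$. For a bounded operator $\sT$ on $L^2(\nu)$, let $\sT_x$ be its copy acting on the coordinate $V_x$, and put $(\bT\psi)(x):=\sT_x\psi(x)$. With $\Omega:=1\otimes\delta_0$, set
\[
 a_k(\sB,\sT):=\langle\Omega,(\bT\bB)^k\Omega\rangle .
\]
If the kernel of $\sB$ is summable, then
\begin{equation}\label{eq:walks}
 a_k(\sB,\sT)=\sum_{x_0=0,\,x_1,\ldots,x_{k-1},\,x_k=0}\ \prod_{i=1}^k\sB(x_{i-1}-x_i)\prod_{x}\langle1,\sT^{n_x}1\rangle,
\end{equation}
where $n_x$ is the number of indices $0\le i<k$ with $x_i=x$.

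\begin{theorem}[Multiple scattering estimate]\label{thm:scattering}
Let $k\ge1$. Assume that $\sB$ has a summable kernel, that $\|\sB\|,\|\sT\|\le K$, and that
\[
 \langle1,\sT1\rangle=0,\qquad \|\sT1\|,\ \|\sT^*1\|\le\kappa .
\]
Assume also that, whenever $|\Lambda|\le k$,
\[
 \|\ind_\Lambda\sB\ind_\Lambda\|\le\varepsilon,\qquad \|\sB\ind_\Lambda\|,\ \|\ind_\Lambda\sB\|\le\beta .
\]
Let $\alpha,\rho>0$ satisfy $0<K^3\varepsilon\le\alpha^2$ and $\rho\ge\kappa\beta+K\varepsilon+\alpha$. Put $\xi:=K\varepsilon\rho^{-1}(1+K\beta/\alpha)$. Then
\begin{align}
 \|(\bB\bT)^k\Omega\|&\le K^2(1+K\varepsilon/\alpha)\,\rho^{k-1},\label{eq:L2}\\
 |a_k(\sB,\sT)|&\le k\,\xi^2\,\rho^k(1+\xi)^k.\label{eq:ak}
\end{align}
\end{theorem}

\begin{proof}
Let $L^2_0(\nu)$ be the space of functions with mean zero. We have the orthogonal decomposition
\[
 \mathcal F=\bigoplus_{\Lambda\ \mathrm{finite}}\mathcal F_\Lambda,\qquad \mathcal F_\Lambda:=\bigotimes_{x\in\Lambda}L_0^2(\nu).
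\]
The operator $\bB$ preserves $\Lambda$, and $\bT$ increases $|\Lambda|$ by at most one. Let $P$ be the projection that acts as $\ind_\Lambda$ on $\ell^2(\Z^d;\mathcal F_\Lambda)$. Equivalently, $(P\psi)(x)=(1-\E_x)\psi(x)$, where $\E_x$ integrates out $V_x$. The assumptions on $\sT$ give
\begin{equation}\label{eq:blocks}
 P^\perp\bT P^\perp=0,\qquad \|P\bT P^\perp\|,\ \|P^\perp\bT P\|\le\min\{\kappa,K\}.
\end{equation}
On the part of $\mathcal H$ where $|\Lambda|\le k$, the assumptions on $\sB$ give
\begin{equation}\label{eq:blocksB}
 \|P\bB P\|\le\varepsilon,\qquad \|\bB P\|,\ \|P\bB\|\le\beta.
\end{equation}

Let $\psi$ belong to this part, and put $p:=\|P\psi\|$ and $q:=\|P^\perp\psi\|$. Let $p',q'$ be the same quantities for $\bT\bB\psi$. Inserting $P+P^\perp$ between $\bT$ and $\bB$, we obtain
\[
 p'\le(\kappa\beta+K\varepsilon)p+K^2q,\qquad q'\le K\varepsilon p+\kappa\beta q.
\]
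Define $\|\psi\|_*:=\max\{p,\alpha q/(K\varepsilon)\}$. Since $K^3\varepsilon\le\alpha^2$, these two inequalities imply
\begin{equation}\label{eq:step}
 \|\bT\bB\psi\|_*\le\rho\|\psi\|_* .
\end{equation}
The vector $\bT\Omega$ lies in the range of $P$ and has norm at most $K$. Applying \eqref{eq:step} to it $k-1$ times, and then applying $\bB$, proves \eqref{eq:L2}.

For \eqref{eq:ak}, we cut the walks in \eqref{eq:walks} at their visits to the origin. Let $\bT'$ be $\bT$ with $\sT_0$ replaced by zero, and define an operator on $\mathcal F$ by
\[
 \Xi_jf:=\bigl(\bB(\bT'\bB)^{j-1}(f\otimes\delta_0)\bigr)(0).
\]
Then
\begin{equation}\label{eq:excursions}
 a_k(\sB,\sT)=\sum_{l\ge2}\langle1,\sT^l1\rangle\sum_{\substack{j_1+\cdots+j_l=k\\ j_1,\ldots,j_l\ge1}}\langle1,\Xi_{j_1}\cdots\Xi_{j_l}1\rangle .
\end{equation}
The term $l=1$ is absent because $\langle1,\sT1\rangle=0$.

Now replace $\bT$ by $\bT'$, and replace $P$ by the projection that acts as $\ind_{\Lambda\cup\{0\}}$. The relations \eqref{eq:blocks} remain valid. Every vector that occurs in \eqref{eq:excursions} has $|\Lambda|\le k-1$, so \eqref{eq:blocksB} and \eqref{eq:step} remain valid as well. The vector $f\otimes\delta_0$ lies in the range of the new projection. Hence, after $j-1$ steps,
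\[
 p\le\rho^{j-1}\|f\|,\qquad q\le\frac{K\varepsilon}\alpha\rho^{j-1}\|f\|.
\]
The last jump ends at the origin. Therefore,
\[
 \|\Xi_jf\|\le\varepsilon p+\beta q\le K^{-1}\xi\rho^j\|f\|.
\]
Since $|\langle1,\sT^l1\rangle|\le K^l$, we conclude that
\[
 |a_k(\sB,\sT)|\le\rho^k\sum_{l\ge2}\binom{k-1}{l-1}\xi^l
 =\rho^k\xi\bigl((1+\xi)^{k-1}-1\bigr)\le k\xi^2\rho^k(1+\xi)^k. \qedhere
\]
\end{proof}

For multiplication by a function $T$, the best choice is $\kappa^2=\int|T|^2d\nu$. The next lemma replaces this by a number close to $|\int T^2d\nu|$.

\begin{lemma}[Change of the single-site norm]\label{lem:similarity}
Let $T\ne0$ be a bounded complex function with $\int T\,d\nu=0$. Put $t^2:=\int|T|^2d\nu$ and $s:=|\int T^2d\nu|$, and let $0<\theta\le1$. There is an operator $\sT$ on $L^2(\nu)$ such that $\langle1,\sT^n1\rangle=\int T^nd\nu$ for all $n\ge0$, and
\[
 \|\sT1\|,\ \|\sT^*1\|\le\sqrt{s+\theta t^2},\qquad \|\sT\|\le2\theta^{-3/2}\|T\|_\infty .
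\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the line spanned by $\bar T$, so that $\|\Pi T\|=s/t$. Put $u:=t/\sqrt{s+\theta t^2}\in[2^{-1/2},\theta^{-1/2}]$. Let $W$ be the self-adjoint operator that fixes the constants and equals $u(\Pi+\theta(1-\Pi))$ on $L_0^2(\nu)$. Set $\sT:=WTW^{-1}$, where $T$ acts by multiplication. The moments are unchanged because $W1=1$. Moreover,
\[
 \|\sT1\|=\|WT\|\le u(s/t+\theta t),\qquad \|\sT^*1\|=\|W^{-1}\bar T\|=t/u,
\]
and both right-hand sides equal $\sqrt{s+\theta t^2}$. Finally, $\|W\|\le\theta^{-1/2}$ and $\|W^{-1}\|\le\sqrt2/\theta$.
\end{proof}

\section{The expansion around the coherent potential}\label{sec:expansion}

Fix $E_0\in\Reg$, and consider the half-strip
\[
 S_r:=\{z:\ |\re z-E_0|\le r,\ \im z\ge-r\}.
\]
By Lemma~\ref{lem:regular}, if $r$ is small and $d$ is large, then $\omega_1$ and $\omega_2$ are analytic near $S_r$. For $z\in S_r$, write $\eta:=\im z$ and $v_j:=\im\omega_j$. With $g$ as in \eqref{eq:g}, define
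\[
 M:=(\omega_1-A)^{-1},\quad Q:=(\omega_2-V)^{-1},\quad B:=M-g,\quad T:=g^{-2}(Q-g),\quad L:=BT.
\]
We also regard $T$ as the function $x\mapsto g^{-2}((\omega_2-x)^{-1}-g)$ on $\R$. It is bounded, and $\int T\,d\nu=0$ by \eqref{eq:g}. Let $b$, $t$, and $s$ be as in Lemmas~\ref{lem:small} and~\ref{lem:similarity}.

\begin{lemma}[Basic estimates on the half-strip]\label{lem:strip}
There are $r>0$, $c_0\in(0,1)$, and $K_0\ge2$ such that, for all large $d$ and all $z\in S_r$,
\begin{align}
 &v_1\ge c_0,\qquad \|T\|_\infty\le K_0v_1,\qquad |g|+|\omega_2-z|\le K_0,\label{eq:strip1}\\
 &b^2t^2\le1-c_0\min\{\eta,1\}\qquad\text{if }\eta\ge0.\label{eq:strip2}
\end{align}
If the support of $\nu$ has at least three points, we may also arrange that
\begin{equation}\label{eq:strip3}
 b^2t^2\le2,\qquad b^2s\le1-c_0\qquad\text{on all of }S_r.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, we have $-\im g=|g|^2(v_1+v_2-\eta)$. Thus,
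\[
 b^2=\frac{-\im g}{v_1}-|g|^2=|g|^2\,\frac{v_2-\eta}{v_1},\qquad
 |g|^4t^2=\frac{-\im g}{v_2}-|g|^2=|g|^2\,\frac{v_1-\eta}{v_2}.
\]
Multiplying these gives
\begin{equation}\label{eq:ward}
 b^2t^2=\Bigl(1-\frac\eta{v_1}\Bigr)\Bigl(1-\frac\eta{v_2}\Bigr).
\end{equation}

First let $\eta\ge2$. Then $v_1,v_2\ge\eta$, and $|\omega_2-z|\le1/\eta$ by \eqref{eq:h}. Hence $1/\eta\ge|g|\ge|\im G_\nu(\omega_2)|\ge c/\eta$. It follows that $\|T\|_\infty\le2|g|^{-2}/v_2\le Cv_1$. Also, $b^2s\le b^2t^2\le\eta^{-2}$ by \eqref{eq:ward}. This proves all the claims in this range.

For $\eta\le2$, both $\omega_1$ and $\omega_2$ stay in a fixed compact subset of $\Cp$. So \eqref{eq:strip1} follows from \eqref{eq:g}, and \eqref{eq:strip2} follows from \eqref{eq:ward}. The equality $s=t^2$ holds only if $T$ takes its values on a line through zero, $\nu$-almost surely. But $T$ maps $\R$ injectively into a circle, and a line meets a circle in at most two points. Thus, $s/t^2<1$ when the support has at least three points. This ratio is a continuous function of $\omega_2$ alone, so it is at most $1-c$. By \eqref{eq:ward}, $b^2t^2\le1+Cr$. Decreasing $r$ and $c_0$ gives \eqref{eq:strip3}.
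\end{proof}

On bounded translation-covariant random operators, the functional $\tau(X):=\E\langle\delta_0,X\delta_0\rangle$ is a trace; see \cite{PF}. Put
\[
 \|X\|_2:=(\E\|X\delta_0\|^2)^{1/2},\qquad a_k(z):=\tau(L^k),\qquad \Phi_n(z):=-\sum_{k=1}^n\frac{a_k(z)}k .
\]
These $a_k$ are analytic near $S_r$, and $a_k=a_k(B,T)$ in the notation of Section~\ref{sec:scattering}.

\begin{proposition}[Bounds on the coefficients]\label{prop:coeff}
There are $c_1,C>0$ such that the following hold for all large $d$.

\textup{(a)} If $0<\eta_0\le1$, $z\in S_r$, $\im z\ge\eta_0$, and $1\le k\le c_1\eta_0^4d$, then
\[
 \|L^k\|_2\le Ce^{-c_1\eta_0k},\qquad |a_k(z)|\le\frac{Ck^2}{\eta_0^2\,d}\,e^{-c_1\eta_0k}.
\]

\textup{(b)} If the support of $\nu$ has at least three points, $z\in S_r$, and $1\le k\le c_1d$, then
\[
 |a_k(z)|\le\frac{Ck^2}d\,e^{-c_1k}.
\]
\end{proposition}

\begin{proof}
(a) We apply Theorem~\ref{thm:scattering} to $\sB=v_1B$ and $\sT=T/v_1$. By Lemmas~\ref{lem:small} and~\ref{lem:strip}, we may take
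\[
 K=K_0,\qquad \kappa=t/v_1\le K,\qquad \varepsilon=C_2\sqrt{k/d},\qquad \beta^2=v_1^2b^2+3\varepsilon,
\]
where $C_2:=2(c_0^{-1}+c_0^{-2})$. Put $\alpha:=c_0\eta_0/8$ and $\rho:=1-2\alpha$. If $c_1$ is small, then $\varepsilon\le\alpha^2/(10K^3)$, and in particular $\beta\le2$. By \eqref{eq:strip2},
\[
 \kappa\beta\le(1-8\alpha+3K^2\varepsilon)^{1/2}\le1-4\alpha+\tfrac32K^2\varepsilon .
\]
Hence $\kappa\beta+K\varepsilon+\alpha\le\rho$. Moreover, $\xi\le6K^2\varepsilon/\alpha\le\alpha$, so that $\rho(1+\xi)\le1-\alpha$. The two bounds now follow from \eqref{eq:L2} and \eqref{eq:ak}.

(b) Let $\sT$ be the operator given by Lemma~\ref{lem:similarity} for the function $T/v_1$, with $\theta=c_0/4$. By \eqref{eq:walks}, we still have $a_k=a_k(v_1B,\sT)$. We may now take $K=2\theta^{-3/2}K_0$ and $\kappa^2=(s+\theta t^2)/v_1^2$. By \eqref{eq:strip3},
\[
 \kappa^2v_1^2b^2=b^2s+\theta b^2t^2\le1-c_0/2 .
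\]
The computation in (a), with $\eta_0=1/2$, therefore applies at every $z\in S_r$.
\end{proof}

\section{Comparison of the Cauchy transforms}\label{sec:Cauchy}

For $z\in S_r\cap\Cp$, denote the error of the truncated series by
\[
 f_n(z):=G_{\varrho_d}(z)-G_{\sigma_d}(z)-\Phi_n'(z).
\]

\begin{lemma}[The remainder]\label{lem:remainder}
Let $n\ge3$, let $d$ be large, and let $z=E+i\eta\in S_{r/2}\cap\Cp$. Then
\begin{equation}\label{eq:remainder}
 |f_n(z)|\le Cd^2(1+\eta^{-1})\,\eta^{-2}\,\|L^{n-2}\|_2,
\end{equation}
and
\begin{equation}\label{eq:phase}
 \Theta_{\varrho_d}(z)-\Theta_{\sigma_d}(z)=\im\Phi_n(z)-\int_\eta^\infty\re f_n(E+iy)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=(z-H)^{-1}$. The operator $Q$ maps $\ell^2(\Z^d)$ bijectively onto the domain of $H$. Hence
\[
 Y:=(z-H)Q=1+(z-\omega_2-A)Q
\]
is bounded and invertible, with
\[
 Y^{-1}=(\omega_2-V)G=1+(\omega_2-z+A)G,\qquad QY^{-1}=G.
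\]
By \eqref{eq:g}, we have $MY=M+Q-g^{-1}MQ=g(1-BT)$. Thus, $X:=1-L$ equals $g^{-1}MY$ and is invertible.

Differentiating in $z$ gives $M'=-\omega_1'M^2$ and $Y'=Q-\omega_2'YQ$. Since $\tau$ is a trace and $\tau(M)=\tau(Q)=g$,
\[
 \tau(X^{-1}X')=-\frac{g'}g-\omega_1'g+\tau(G)-\omega_2'g=G_{\varrho_d}(z)-G_{\sigma_d}(z).
\]
The last equality uses $-g'/g^2=\omega_1'+\omega_2'-1$. Substituting $X^{-1}=\sum_{k<n}L^k+X^{-1}L^n$ and $X'=-L'$, we get
\[
 f_n=-\tau(L'X^{-1}L^n).
\]

By \eqref{eq:B-basic} and \eqref{eq:strip1}, $\|L\|\le2K_0$ on $S_r$. Cauchy's estimate then gives $\|L'\|\le C$ on $S_{r/2}$. The same two bounds and $v_1\ge\eta$ give $\|L\|\le C\sqrt d/\eta$. Since $g\omega_1=1+g(z-\omega_2)$ is bounded,
\[
 \|X^{-1}\|\le\|Y^{-1}\|\,\|g(\omega_1-A)\|\le Cd(1+\eta^{-1}).
\]
Now \eqref{eq:remainder} follows from $|f_n|\le\|L'\|\,\|X^{-1}\|\,\|L\|^2\,\|L^{n-2}\|_2$.

By \eqref{eq:Theta}, the function $\Theta_{\varrho_d}-\Theta_{\sigma_d}-\im\Phi_n$ has derivative $\re f_n$ in $\eta$. It tends to zero as $\eta\to\infty$, because $\|L\|\to0$. This proves \eqref{eq:phase}.
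\end{proof}

\begin{proposition}[Pointwise comparison]\label{prop:pointwise}
Assume that the support of $\nu$ has at least three points, and put $n:=\lfloor c_1d\rfloor$. For large $d$,
\begin{equation}\label{eq:Phi}
 |\Phi_n|+|\Phi_n'|\le\frac Cd\qquad\text{on }S_{r/2}.
\end{equation}
Moreover, for $|E-E_0|\le r/4$,
\begin{equation}\label{eq:f}
 |f_n(E+i\eta)|\le
 \begin{cases}
 Ce^{-cd\eta},& 1/d\le\eta\le1,\\
 e^{-cd}\eta^{-2},& \eta\ge1.
 \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:coeff}(b) gives $|\Phi_n|\le C/d$ on $S_r$, and \eqref{eq:Phi} follows by Cauchy's estimate. Proposition~\ref{prop:coeff}(a) with $\eta_0=1$, together with \eqref{eq:remainder}, gives
\[
 |f_n(z)|\le e^{-c_2d}\eta^{-2}\qquad(z\in S_{r/2},\ \eta\ge1)
\]
for some $c_2>0$.

Consider the rectangle $D:=\{|E-E_0|<r/2,\ 0<\eta<1\}$. On $D$, we have $\im G_{\varrho_d}<0$, while $G_{\sigma_d}$ and $\Phi_n'$ are bounded. Hence $\im f_n\le C_3$ for a constant $C_3\ge1$. The analytic function
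\[
 \phi:=\frac{f_n}{f_n-2iC_3}
\]
therefore satisfies $|\phi|\le1$ on $D$, and $|\phi|\le e^{-c_2d}$ on the top side. The harmonic function
\[
 \chi(E+i\eta):=\cos\Bigl(\frac{\pi(E-E_0)}r\Bigr)\frac{\sinh(\pi\eta/r)}{\sinh(\pi/r)}
\]
is at most one on the top side and vanishes on the other three sides. The maximum principle for the subharmonic function $\log|\phi|+c_2d\chi$ gives $|\phi|\le e^{-c_2d\chi}$ on $D$.

For $|E-E_0|\le r/4$, we obtain $|\phi|\le e^{-cd\eta}$. If $\eta\ge1/d$, this is at most $e^{-c}<1$. Since $f_n=2iC_3\phi/(\phi-1)$, the first bound in \eqref{eq:f} follows.
\end{proof}

\begin{remark}
Near the real axis, $\varrho_d$ enters the proof only through the inequality $\im G_{\varrho_d}<0$. This is why no Wegner estimate, and hence no regularity of $\nu$, is needed.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:binary}}\label{sec:main}

By compactness, it is enough to consider $|E-E_0|\le r/4$ for a fixed $E_0\in\Reg$. We may also assume that $d$ is large, since bounded values of $d$ are covered by increasing $C$. For $z=E+i\eta$, Lemma~\ref{lem:pleijel} and \eqref{eq:phase} give
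\begin{equation}\label{eq:final}
 |F_{\varrho_d}(E)-F_{\sigma_d}(E)|\le|\Phi_n(z)|+\int_\eta^\infty|f_n(E+iy)|\,dy
 +\eta\bigl(|G_{\varrho_d}(z)|+|G_{\sigma_d}(z)|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=\lfloor c_1d\rfloor$. The bound \eqref{eq:local} follows from Proposition~\ref{prop:pointwise}. In particular, both Cauchy transforms are bounded at $z=E+i/d$. By \eqref{eq:Phi} and \eqref{eq:f}, each of the three terms in \eqref{eq:final} is at most $C/d$ at this point. This proves \eqref{eq:main}.

The measure $\mu_d$ is the law of a normalized sum of $d$ independent copies of a bounded, symmetric random variable with a density. The Edgeworth expansion \cite[Chapter~VI]{Petrov} therefore gives $\sup_\R|F_{\mu_d}-F_{\mu_\infty}|\le C/d$. By \cite[Proposition~4.13]{BV}, free convolution with $\nu$ does not increase the Kolmogorov distance. Thus, $\sup_\R|F_{\sigma_d}-F_{\sigma_\infty}|\le C/d$, which proves the last assertion.
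\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Put $\eta_0:=C_4(d^{-1}\log d)^{1/5}$ and $n:=\lfloor c_1\eta_0^4d\rfloor$. If $C_4$ is large, then Proposition~\ref{prop:coeff}(a) gives, for $z\in S_r$ with $\im z\ge\eta_0$,
\[
 \|L^{n-2}\|_2\le d^{-10},\qquad |\Phi_n(z)|\le\frac C{\eta_0^4d}\le C\eta_0 .
\]
At $z=E+2i\eta_0$, Cauchy's estimate gives $|\Phi_n'(z)|\le C$. By \eqref{eq:remainder}, both $|f_n(z)|$ and the integral in \eqref{eq:final} are at most $C/d$. Hence $|G_{\varrho_d}(z)|\le C$, and \eqref{eq:final} is at most $C\eta_0$.
\end{proof}

\begin{remark}[Two-point laws]
For a law with two atoms, the centered function $T$ takes its values on a line through zero. Then $s=t^2$, and \eqref{eq:ward} gives $b^2s=1$ on the real axis. Lemma~\ref{lem:similarity} yields no gain in this case. This is the only place where the third point of the support is used.
\end{remark}

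\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Suppose that $d\sup_J|F_{\varrho_d}-F_{\sigma_d}|\to0$ along a sequence of dimensions. We show that the first correction to the CPA is then a polynomial, and that this is impossible.

Since $\Reg=\R$, the interiors of the half-strips cover $\overline{\Cp}$. By Proposition~\ref{prop:coeff}(b) and Montel's theorem, we may pass to a subsequence along which each $d\,a_k$ converges locally uniformly, near $\overline{\Cp}$, to an analytic function $\psi_k$. The series
\[
 \Psi:=-\sum_{k\ge1}\frac{\psi_k}k
\]
converges locally uniformly there. On each half-strip, with $n=\lfloor c_1d\rfloor$, we have $d\,\Phi_n\to\Psi$ locally uniformly.

\begin{lemma}[The first correction]\label{lem:Psi}
Put $Z:=(1+|z|)/\min\{\im z,1\}$. There is an integer $N$ such that $|\Psi(z)|\le CZ^N$ on $\Cp$. Moreover,
\begin{equation}\label{eq:Psi}
 \Psi(iy)=-\frac{\operatorname{Var}(\nu)^2+o(1)}{8y^8}\qquad(y\to\infty).
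\end{equation}
\end{lemma}

\begin{proof}
In this proof, $\omega_j$, $v_j$, $g$, $b$, $t$, and $T$ denote their limits as $d\to\infty$. Fix $z\in\Cp$ and $\alpha>0$. Apply \eqref{eq:ak} to $a_k(B,T)$ using Lemma~\ref{lem:small}, and let $d\to\infty$ with $k$ fixed. We obtain
\begin{equation}\label{eq:psik}
 |\psi_k(z)|\le k^2\lambda^2K^2(1+Kb/\alpha)^2(bt+\alpha)^{k-2},
\end{equation}
where $\lambda=2(v_1^{-2}+v_1^{-3})$ and $K=\max\{2/v_1,\|T\|_\infty\}$.

A closed walk contributes to \eqref{eq:walks} only if consecutive sites differ and no site is visited exactly once. Thus, $a_1=a_2=a_3=0$, and only the walks $0,x,0,x$ contribute to $a_4$. For finite $d$, we have $\sqrt{2d}\,M(e_1)=\langle\delta_0,AM\delta_0\rangle=\omega_1g-1$. By \eqref{eq:pointwise}, the sites with $|x|_1\ge2$ contribute $O(d^{-2})$. Therefore,
\[
 \psi_4=\frac12(\omega_1g-1)^4\Bigl(\int T^2d\nu\Bigr)^2 .
\]

By \eqref{eq:h}, we have $|\omega_j|\le CZ$, and so $|g|\ge c/Z$. Since $v_j\ge\im z$, the quantities $\lambda$, $K$, and $b$ are bounded by powers of $Z$. By \eqref{eq:ward}, $1-bt\ge cZ^{-2}$. Summing \eqref{eq:psik} over $k\ge4$ with $\alpha=(1-bt)/2$ proves the first assertion.

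Now let $z=iy$ and $y\to\infty$. Then $\omega_j=iy+O(1)$, and $\omega_1g-1\sim-y^{-2}$. Also, $T(x)$ tends to $x-\int x'\,\nu(dx')$ uniformly on the support of $\nu$, so we may use a bounded $K$. Thus, $\psi_4(iy)\sim\frac12\operatorname{Var}(\nu)^2y^{-8}$. Since $\lambda,b=O(y^{-2})$, the bound \eqref{eq:psik} with $\alpha=y^{-2}$ shows that the terms with $k\ge5$ add up to $O(y^{-10})$. This proves \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $E$ be an interior point of $J$. Fix $\ell\ge1$, and put $\eta:=\ell/d$. For every probability measure $m$, the function $1-\Theta_m/\pi$ is the Poisson integral of $F_m$. Hence
\[
 d\,|\Theta_{\varrho_d}-\Theta_{\sigma_d}|(E+i\eta)\le\pi d\sup_J|F_{\varrho_d}-F_{\sigma_d}|
 +\ell\int_{\R\setminus J}\frac{|F_{\varrho_d}(x)-F_{\sigma_d}(x)|}{(x-E)^2}\,dx .
\]
The first term tends to zero by assumption. The second tends to zero by Theorem~\ref{thm:main} and dominated convergence. Multiplying \eqref{eq:phase} by $d$ and using \eqref{eq:f}, we find that $|\im\Psi(E)|\le Ce^{-c\ell}$. As $\ell$ is arbitrary, $\im\Psi$ vanishes in the interior of $J$.

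The function $\im\Psi$ is real analytic on $\R$, so it vanishes on all of $\R$. By reflection, $\Psi$ extends to an entire function. On the circle $|z|=R\ge1$, we have $|z^2-R^2|=2R|\im z|$. Lemma~\ref{lem:Psi} therefore gives $|(z^2-R^2)^N\Psi(z)|\le CR^{3N}$ on this circle. By the maximum principle, $|\Psi(z)|\le CR^N$ for $|z|\le R/2$. Thus, $\Psi$ is a polynomial, which contradicts \eqref{eq:Psi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai}
Z.~D. Bai,
\newblock Convergence rate of expected spectral distributions of large random matrices. I. Wigner matrices,
\newblock \emph{Ann. Probab.} \textbf{21} (1993), 625--648.

\bibitem{BB}
S.~T. Belinschi and H. Bercovici,
\newblock A new approach to subordination results in free probability,
\newblock \emph{J. Anal. Math.} \textbf{101} (2007), 357--365.

\bibitem{BV}
H. Bercovici and D. Voiculescu,
\newblock Free convolution of measures with unbounded support,
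\newblock \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{BDH}
A. Black, R. Drogin and F. Hern\'andez,
\newblock Self-consistent equations and quantum diffusion for the Anderson model,
\newblock arXiv:2506.06468, 2025.

\bibitem{Chen}
J. Chen, E. Hontz, J. Moix, M. Welborn, T. Van Voorhis, A. Su\'arez, R. Movassagh and A. Edelman,
\newblock Error analysis of free probability approximations to the density of states of disordered systems,
\newblock \emph{Phys. Rev. Lett.} \textbf{109} (2012), 036403.

\bibitem{FV}
Delocalization and bulk universality for finite-volume Anderson models at weak disorder,
\newblock arXiv:2612.36895, 2026.

\bibitem{EKL}
R.~J. Elliott, J.~A. Krumhansl and P.~L. Leath,
\newblock The theory and properties of randomly disordered crystals and related physical systems,
\newblock \emph{Rev. Mod. Phys.} \textbf{46} (1974), 465--543.

\bibitem{KP}
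A.~M. Khorunzhy and L.~A. Pastur,
\newblock Limits of infinite interaction radius, dimensionality and the number of components for random operators with off-diagonal randomness,
\newblock \emph{Comm. Math. Phys.} \textbf{153} (1993), 605--646.

\bibitem{KnP}
A. Knowles and S. Polzer,
\newblock Density of states of randomly sprinkled graphs,
\newblock arXiv:2609.17348, 2026.

\bibitem{MS}
M. Maejima and N. Sakuma,
\newblock The Berry--Esseen estimate in the free central limit theorem,
\newblock arXiv:2608.05866, 2026.

\bibitem{Mookerjee}
A. Mookerjee,
\newblock A new formalism for the study of configuration-averaged properties of disordered systems,
\newblock \emph{J. Phys. C} \textbf{6} (1973), L205--L208.

\bibitem{NS}
P. Neu and R. Speicher,
\newblock Rigorous mean-field model for coherent-potential approximation: Anderson model with free random variables,
\newblock \emph{J. Stat. Phys.} \textbf{80} (1995), 1279--1308.

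\bibitem{PF}
L. Pastur and A. Figotin,
\newblock \emph{Spectra of Random and Almost-Periodic Operators},
\newblock Springer, 1992.

\bibitem{Petrov}
V.~V. Petrov,
\newblock \emph{Sums of Independent Random Variables},
\newblock Springer, 1975.

\bibitem{Pleijel}
\AA. Pleijel,
\newblock On a theorem by P. Malliavin,
\newblock \emph{Israel J. Math.} \textbf{1} (1963), 166--168.

\bibitem{SS}
L. Schwartz and E. Siggia,
\newblock Pair effects in substitutional alloys. I. Systematic analysis of the coherent-potential approximation,
\newblock \emph{Phys. Rev. B} \textbf{5} (1972), 383--396.

\bibitem{Soven}
P. Soven,
\newblock Coherent-potential model of substitutional disordered alloys,
\newblock \emph{Phys. Rev.} \textbf{156} (1967), 809--813.

\bibitem{Taylor}
D.~W. Taylor,
\newblock Vibrational properties of imperfect crystals with large defect concentrations,
\newblock \emph{Phys. Rev.} \textbf{156} (1967), 1017--1029.

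\bibitem{VV}
R. Vlaming and D. Vollhardt,
\newblock Controlled mean-field theory for disordered electronic systems: single-particle properties,
\newblock \emph{Phys. Rev. B} \textbf{45} (1992), 4637--4649.

\bibitem{Wegner}
F.~J. Wegner,
\newblock Disordered system with $n$ orbitals per site: $n=\infty$ limit,
\newblock \emph{Phys. Rev. B} \textbf{19} (1979), 783--792.

\end{thebibliography}
\end{document}
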